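# Maximum likelihood estimation of covariance parameters of Gaussian processes without a minimal spacing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Maximum Likelihood (ML) estimator of the covariance parameters of a stationary Gaussian process, smoothness included, observed without noise at $n$ distinct points. Under increasing-domain asymptotics, the estimator is $\sqrt n$-consistent however close the points are. It is asymptotically normal when the smallest spacing $\delta_n$ satisfies $\log(1/\delta_n)=o(\sqrt n)$, and this condition is optimal. Perturbed grids with any amount of perturbation and independent uniform points follow as special cases. For the Matérn model we also treat fixed and mixed domains. In particular, the estimator of the smoothness is $\sqrt n$-consistent for every sampling of a bounded set.

## 1. Introduction

The choice of the observation points affects every use of a Kriging model, and in particular the estimation of its covariance function. Closely spaced points are known to help this estimation [18, ch. 6.9]. They also make the covariance matrix nearly singular, and the asymptotic theory has mostly excluded them.

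Increasing-domain theory goes back to [14]. Bachoc [2] proved that the ML and Cross Validation estimators are consistent and asymptotically normal on a grid perturbed at random, with an amplitude $\epsilon<1/2$. This restriction keeps the points apart, and hence bounds the eigenvalues of the covariance matrix from below. Later treatments retain a minimal spacing [4], or allow independent points but rely on observation noise [3]. The conclusion of [2] points to independent points and to mixed domains as natural extensions.

In a fixed domain, ML for the Matérn model with known smoothness is well understood [20, 11, 8]. With unknown smoothness, consistency was proved for quasi-uniform samplings of closed manifolds in [12]. Simas and Wallin [17] proved asymptotic normality on regular grids. Castruccio [8] proved it on quasi-uniform samplings, for a broad class of models, and also treated noisy observations. Quasi-uniformity requires a spacing of order $n^{-1/d}$, which independent points do not have. For random points, consistent estimators of another kind are given in [13].

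In this paper we remove the minimal spacing from the ML theory, for spectral densities with power-law decay. We obtain the following.

- In an increasing domain, identifiability alone gives $\sqrt n$-consistency. Asymptotic normality holds if $\log(1/\delta_n)=o(\sqrt n)$, and with no spacing condition if the smoothness is known.
- For the Matérn model on dense samplings, no identifiability or space-filling assumption is needed. In a bounded domain the smoothness is always estimated at rate $\sqrt n$, and the spacing condition for normality is the same.
- Normality does not hold for all samplings. In both frameworks, $o(\sqrt n)$ cannot be replaced by $O(\sqrt n)$.
- The ML limit theorem of [2], with a deterministic covariance matrix, holds for every $\epsilon\ge0$ and for independent uniform points.

The proofs compare covariance matrices with one another instead of with the identity. We use the likelihood ratio process of [10] and metric entropy in the manner of [6]. There are two new ingredients. The first is an entropy bound for monotone families of covariance matrices, which does not depend on the sampling. The second is a two-sided control of the frequencies seen by an arbitrary point set, in terms of its maximin ordering (for which see [16]). It adapts Bernstein inequalities for kernels [15] and the Fourier argument of Strang and Fix [19]. Centring the scale parameter at the sampling frequency is an idea of [7, 17, 8].

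Section 2 gives the setting and section 3 the main results. Section 4 treats random samplings. The proofs are in appendices A and B, and rely on the technical results of appendix C.

## 2. Context

### 2.1. Notation for the spatial sampling

A sampling is a set of $n\ge3$ distinct points of $\mathbb R^d$. Samplings of different sizes need not be nested. We number the points in maximin order: $x_1$ is arbitrary, and $x_j$ is a point farthest from $\{x_1,\dots,x_{j-1}\}$. Let $r_1=1$ and $r_j=\min(1,\min_{i<j}|x_j-x_i|)$. This sequence is nonincreasing. We set
$$\delta_n=r_n,\qquad m_n=\#\{j:r_j=1\},\qquad J_n^2=\sum_{j=1}^n r_j^4 .$$
Thus $\delta_n$ is the smallest spacing, capped at $1$, and $m_n$ is comparable to the number of unit balls needed to cover the sampling.

If $m_n\le j\le j'$, the first $j'$ points are $r_{j'}$-separated and lie within $r_j$ of the first $j$ points. Comparing volumes gives
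$$r_{j'}\le 3\,(j/j')^{1/d}\,r_j. \tag{2.1}$$
In particular $m_n\le J_n^2\le Cm_n$ when $d\le3$.

### 2.2. Covariance model and ML estimator

The process $Y$ is centred, stationary and Gaussian, with covariance function $K_{\theta_0}$, where $K_\theta(t)=\int e^{\mathrm i\omega\cdot t}f_\theta(\omega)\,d\omega$. The set $\Theta\subset\mathbb R^p$ is compact and convex, and $\theta_0$ is interior.

**Condition 2.1.** The spectral density is even and
$$f_\theta(\omega)=\beta_\theta(\omega)(1+|\omega|^2)^{-s(\theta)}.$$
The function $s$ is $C^2$ with values in $[s_-,s_+]\subset(d/2,\infty)$. The function $\log\beta_\theta(\omega)$ is $C^2$ in $\theta$, and it is bounded on $\Theta\times\mathbb R^d$ together with its first two $\theta$-derivatives.

The main example is the Matérn model
$$f_\theta(\omega)=e^{a}(\alpha+|\omega|^2)^{-\nu-d/2},\qquad\theta=(a,\nu,\alpha),$$
where $\Theta$ is a box in $\mathbb R\times(0,\infty)^2$. Here $\nu$ is the smoothness and $\alpha^{-1/2}$ is the range. Geometrically anisotropic Matérn models also satisfy condition 2.1.

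Let $y=(Y(x_i))_{i\le n}$ and $R_\theta=(K_\theta(x_i-x_j))_{i,j\le n}$. The ML estimator $\hat\theta$ is any measurable minimizer over $\Theta$ of $\log\det R_\theta+y^tR_\theta^{-1}y$. The Fisher information at $\theta_0$ is $I_n$, with entries $\frac12\mathrm{Tr}(R_{\theta_0}^{-1}\partial_iR_{\theta_0}R_{\theta_0}^{-1}\partial_jR_{\theta_0})$.

We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. For positive definite matrices, let
$$D(R,R')=\|\log(R^{-1/2}R'R^{-1/2})\|_F,\qquad D(\theta,\theta')=D(R_\theta,R_{\theta'}).$$
Increasing-domain asymptotics is expressed by the following identifiability condition.

**Condition 2.2.** There is $\gamma_0>0$, independent of $n$, such that $D(\theta_0,\theta)\ge\gamma_0\sqrt n\,|\theta-\theta_0|$ for all $\theta\in\Theta$.

It holds as soon as the sampling has a subset $\mathcal X'$, with spacing bounded below independently of $n$, such that
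$$\sum_{x,x'\in\mathcal X'}\{K_\theta(x-x')-K_{\theta_0}(x-x')\}^2\ge c\,n\,|\theta-\theta_0|^2 . \tag{2.2}$$
Indeed, removing points cannot increase $D$, by the Courant–Fischer theorem. On $\mathcal X'$, $D$ is comparable to the Frobenius distance, by lemma C.1(iii). The points outside $\mathcal X'$ are unrestricted.

## 3. Consistency and asymptotic normality

### 3.1. Increasing-domain samplings

Proposition 3.1 gives the rate of convergence. It makes no assumption on the spacing.

**Proposition 3.1.** Under conditions 2.1 and 2.2, there are $C,c>0$, depending only on the model and on $\gamma_0$, such that
$$\mathbb P\big(\sqrt n\,|\hat\theta-\theta_0|\ge x\big)\le Ce^{-cx}\qquad\text{for all }x\ge0 .$$

Proposition 3.2 gives the limit distribution.

**Proposition 3.2.** Assume conditions 2.1 and 2.2. If $\log(1/\delta_n)=o(\sqrt n)$, or if $s$ is constant, then
$$I_n^{1/2}(\hat\theta-\theta_0)\to_{\mathcal L}\mathcal N(0,\mathrm{Id}_p).$$

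### 3.2. Dense samplings

We now consider the Matérn model, with all three parameters unknown, when $m_n$ is small compared with $n$. This covers fixed and mixed domains.

**Proposition 3.3.** There are $\varepsilon_0,C,c>0$, depending only on $\Theta$ and $d$, such that for every sampling with $m_n\le\varepsilon_0n$,
$$\mathbb P\big(\sqrt n\,|\hat\nu-\nu_0|\ge x\big)\le C\,m_n^{5/2}e^{-cx}\qquad\text{for all }x\ge0 .$$

Hence $\hat\nu-\nu_0=O_p(n^{-1/2})$ for every sequence of samplings of a bounded set, in every dimension. The next proposition shows that $J_n$ decides whether the range can be estimated.

**Proposition 3.4.** Assume $m_n=o(n)$ and $m_n^{1/2}\log^2(1/\delta_n)=o(n)$.

(a) If $J_n\to\infty$, then $\hat\theta$ is consistent and $I_n^{1/2}(\hat\theta-\theta_0)\to_{\mathcal L}\mathcal N(0,\mathrm{Id}_3)$.

(b) If $J_n$ is bounded, no estimator of $\alpha$ is consistent on $\Theta$. If moreover $d\le3$, then
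$$\bar I_n^{1/2}(\hat a-a_0,\hat\nu-\nu_0)^t\to_{\mathcal L}\mathcal N(0,\mathrm{Id}_2),$$
where $\bar I_n$ is the $(a,\nu)$ block of $I_n$.

The spacing condition reads $\log(1/\delta_n)=o(\sqrt n)$ in a bounded domain. It always holds if $\log(1/\delta_n)=o(n^{1/4})$.

If the samplings become dense in an open set, then $\liminf_n r_j\ge cj^{-1/d}$ for each $j$, so that $J_n\to\infty$ when $d\ge4$. The criterion thus agrees with the known dichotomy between $d\le3$ and $d\ge4$ (see [20, 1, 9]). Independent uniform points in a cube of side at least $1$ and volume $o(n)$ satisfy $\delta_n\ge n^{-3}$ with probability tending to one. They are therefore covered in every dimension, whether the cube is fixed or grows.

### 3.3. Optimality of the spacing condition

One additional point is enough to destroy asymptotic normality.

**Proposition 3.5.** Consider the Matérn model with $\nu$ restricted to a compact subinterval of $(0,1)$, and let $\kappa>0$. There is a sequence of samplings with $\log(1/\delta_n)\le\kappa\sqrt n$, and there are $\sigma_n\asymp n^{-1/2}$, such that $(\hat\nu-\nu_0)/\sigma_n$ converges in distribution to a non-Gaussian law. The samplings can be chosen to satisfy condition 2.2. They can also be chosen inside $[0,1]^d$.

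## 4. The asymptotic covariance matrix for random samplings

We consider two samplings, both independent of $Y$.

- **(G)** The points are $v_i+\epsilon X_i$, where $\epsilon\ge0$ is arbitrary. As in [2], the first $k^d$ of the $v_i$ form $\{1,\dots,k\}^d$ for every $k$. The $X_i$ are iid with a bounded density on $[-1,1]^d$. Let $\mathcal T$ be the union of $\{0\}$ and of the supports of $v+\epsilon(X_1-X_2)$, $v\in\mathbb Z^d\setminus\{0\}$.
- **(U)** The points are iid uniform on $[0,n^{1/d}]^d$. Let $\mathcal T=\mathbb R^d$.

**Proposition 4.1.** Assume condition 2.1, with $\log\beta_{\theta_0}$ and $\nabla_\theta\log\beta_{\theta_0}$ uniformly continuous in $\omega$. Assume that none of the functions $K_\theta-K_{\theta_0}$, $\theta\ne\theta_0$, and $w\cdot\nabla_\theta K_{\theta_0}$, $w\ne0$, vanishes identically on $\mathcal T$. Then $I_n/n$ converges in probability to a deterministic positive definite matrix $\Sigma$, and
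$$\sqrt n(\hat\theta-\theta_0)\to_{\mathcal L}\mathcal N(0,\Sigma^{-1}).$$
The Matérn model satisfies these assumptions, for (U) and for (G) with every $\epsilon\ge0$.

## 5. Conclusion

For spectral densities with power-law decay, ML needs no minimal spacing to be consistent. Asymptotic normality tolerates spacings as small as $e^{-o(\sqrt n)}$, and this is the exact threshold in both classical frameworks.

Some questions are not settled here. We do not treat the Cross Validation estimator of [2]. Condition 2.1 excludes the Gaussian covariance function, which [2] allows for separated points. We do not prove that the spacing condition of proposition 3.4 is optimal when $m_n\to\infty$. We also give no limit law when $d\ge4$ and $J_n$ is bounded.

## Appendix A. Proofs for section 3

We use the notation and lemmas of section C.1, which should be read first. Constants $c,C$ never depend on the sampling. We write $m,J$ for $m_n,J_n$.

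### A.1. Proof of proposition 3.1

Consider the matrices $R[\beta_\theta e^{-s'g}]$, for $\theta\in\Theta$ and $s'\in[s_-,s_+]$. They are nonincreasing in $s'$. For fixed $s'$ they are $D$-Lipschitz in $\xi=\sqrt n(\theta-\theta_0)$, because $\log\beta_\theta$ is Lipschitz in $\theta$ uniformly in $\omega$. On $\mathcal B_x$ we have $|\xi|\le x/\gamma_0$.

By lemma C.4, lemma C.3 applies with $k=p+2$ and $H=C$. Since $Z(\hat\theta)\ge1$, we get $\mathbb P(D(\theta_0,\hat\theta)\ge x)\le Ce^{-cx}$. Condition 2.2 concludes. ∎

### A.2. Proof of proposition 3.2

We apply lemma C.5 with $N(u)=\sqrt n|u|$. Condition 2.2 is (H1). We have
$$\psi_w=-(\partial_ws)g+O(|w|),\qquad|\psi_{uw}|\le C|u||w|(1+g).$$
Hence $\|A_u\|\le CL|u|$ by lemma C.2(iii), and $|\partial_ws|\,\|T(g)\|_F\le\|w\|_\theta+C\sqrt n|w|$. On $\{g\le C_*L\}$,
$$|\psi_u\psi_w+\psi_{uw}|\le CL|u|\,(|\partial_ws|\,g+|w|).$$
By lemma C.2(iii), the complementary set contributes at most $C|u||w|/n$ to $\|A_{uw}\|_F$. So (H2) and (H3) hold with $\eta=CL/\sqrt n\to0$. If $s$ is constant, all the symbols are bounded and we may take $\eta=C/\sqrt n$. ∎

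### A.3. Proof of proposition 3.3

Let $k_3=\lfloor n/(2k_0)\rfloor$ and $\ell_*=\ell_{k_3}$. For a vector $u=(u_a,u_\nu,u_\alpha)$ we use the coordinates
$$t=u_a-u_\nu\ell_*,\qquad b=u_\nu,\qquad q=u_\alpha .$$
We have $\log f_\theta=a-sg-s\chi_\alpha$, where $s=\nu+d/2$ and $\chi_\alpha=\log\frac{\alpha+|\omega|^2}{1+|\omega|^2}=O(h)$. With $u=\theta-\theta_0$, this gives
$$\psi:=\log(f_\theta/f_{\theta_0})=t-b(g-\ell_*)-q\tilde h+O(|b|),\qquad ch\le\tilde h\le Ch .$$

Let $\mu_j^*$ be the $j$-th largest absolute value of the logarithms of the eigenvalues of $R_{\theta_0}^{-1}R_\theta$, and let $D=D(\theta_0,\theta)$. By Jensen's inequality, $\log(\lambda^tR_\theta\lambda/\lambda^tR_{\theta_0}\lambda)$ lies between the values of $\langle\psi\rangle$ for the weights $f_{\theta_0}$ and $f_\theta$. All the bounds on $\langle\cdot\rangle$ below hold for both weights. So, by the Courant–Fischer theorem, if $\langle\psi\rangle\ge x$ on a subspace of dimension at least $j$, or if $\langle\psi\rangle\le-x$ on such a subspace, then
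$$x\le\mu_j^*\le D/\sqrt j. \tag{A.1}$$
This is invariant under $\psi\mapsto-\psi$. In each step we may therefore choose the sign of one coordinate.

**Step 1: two scales.** Take $b\ge0$. Let $k_2=\lfloor\varepsilon k_3\rfloor$ and $k_1=\lfloor k_2/(2k_0)\rfloor$. Lemma C.1 gives a constant $C_1$ such that
$$\begin{aligned}\langle\psi\rangle&\le t+C_1b+C|q|r_{k_1}^2&&\text{on }W_{k_3},\\ \langle\psi\rangle&\ge t+(\ell_*-\ell_{k_2}-C_1)b-C|q|r_{k_1}^2&&\text{on }V_{k_2}\cap W_{k_1}.\end{aligned}$$
By (2.1), we can fix $\varepsilon$ so that $\ell_*-\ell_{k_2}\ge2C_1+1$, provided $\varepsilon_0$ is small. Both subspaces have dimension at least $cn$. By (A.1), both $-(t+C_1b)$ and $t+(C_1+1)b$ are at most $C(D/\sqrt n+|q|r_{k_1}^2)$. Hence
$$|t|+|b|\le C_2\big(D/\sqrt n+|q|r_{k_1}^2\big). \tag{A.2}$$

**Step 2: the range at small scales.** We show that, for a small constant $\varepsilon_1$ and all $j\ge m/\varepsilon_1$,
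$$|q|r_j^2\le\frac{|b|}{2C_2}+2\mu^*_i,\qquad i=\lfloor\varepsilon_1j\rfloor. \tag{A.3}$$
We may assume $q>0$ and $|b|\le2C_2qr_j^2$. Let $t'=t-b(\ell_j-\ell_*)$ and $\Upsilon=\langle h\rangle/r_j^2$. On $V_j$ we have $\langle|g-\ell_j|\rangle\le C+\sqrt\Upsilon$, by lemma C.1 and the inequality $x_+\le e^{x/2}$. Therefore, on $V_j$,
$$-Cqr_j^2(1+\Upsilon)\le\langle\psi\rangle-t'\le qr_j^2\{-c\Upsilon+C(1+\sqrt\Upsilon)\}.$$

Let $j'=\lfloor j/(2k_0)\rfloor$. On $V_j\cap W_{j'}$, which has dimension at least $j/2$, we have $\Upsilon\le Cr_{j'}^2/r_j^2$. So $\langle\psi\rangle\ge t'-C_3qr_{j'}^2$ there.

On $V_i$ we have $\Upsilon\ge cr_i^2/r_j^2$. By (2.1), $r_i/r_{j'}$ is as large as we wish when $\varepsilon_1$ is small. So we can arrange that $\langle\psi\rangle\le t'-(C_3+1)qr_{j'}^2$ on $V_i$.

Applying (A.1) to both subspaces and adding gives $qr_{j'}^2\le2\mu_i^*$. This proves (A.3).

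**Step 3: lower bounds on $D$.** For $\varepsilon_0$ small, (A.3) applies with $j=k_1$, and we insert it in (A.2). We then sum the squares of (A.3) over $j$. This yields
$$\sqrt n(|t|+|b|)\le CD,\qquad|q|J\le C(D+|q|\sqrt m). \tag{A.4}$$
On $V_m$ we have $\langle h\rangle\ge c$ and $\langle g\rangle\le C$. For $q\ge0$ this gives $\langle\psi\rangle\le-cq+|t|+CL|b|$, and (A.1) yields $|q|\le CD(m^{-1/2}+Ln^{-1/2})$. With $\Lambda=1+L\sqrt{m/n}$, we have proved
$$N(u):=\sqrt n(|t|+|b|)+|q|J/\Lambda\le CD. \tag{A.5}$$

**Step 4: entropy.** For $s'\in[s_-,s_+]$, consider the weight with logarithm
$$a_0-s_0\ell_*+t+s(\ell_*-g)_+-s'(g-\ell_*)_+-s\chi_\alpha ,$$
where $s=s_0+b$ and $\alpha=\alpha_0+q$. It is nonincreasing in $s'$, and it equals $f_\theta$ when $s'=s$. Let $\Gamma=\Gamma(\ell_*)$. By lemma C.2 and the length formula for $D$, its covariance matrix is $D$-Lipschitz in
$$\xi=\big(\sqrt n\,t,\ (\sqrt n+\Gamma)\,b,\ Jq\big).$$

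Let $\theta\in\mathcal B_x$. Since $q$ is bounded, (A.4) gives $J|q|\le C(x+\sqrt m)$. Hence $\theta'=(a,\nu,\alpha_0)$ satisfies $D(\theta_0,\theta')\le C(x+\sqrt m)$. Apply (A.1) to $\theta'$, on $V_j$. With the $\mu_j^*$ of $\theta'$, it gives
$$|b|(\ell_*-\ell_j)_+\le\mu_j^*+|t|+C|b| .$$
Summing the squares, $|b|\Gamma\le C(x+\sqrt m)$. Thus $|\xi|\le C(x+\sqrt m)$ on $\mathcal B_x$.

By lemma C.4, lemma C.3 applies with $k=5$ and $H=Cm^{5/2}$. The first bound in (A.4) concludes. ∎

### A.4. Proof of proposition 3.4

The assumptions imply $L^2\sqrt m=o(n)$. We use the norm $N$ of (A.5), which satisfies (H1). Let $S(u)=|t_u|+L|b_u|+|q_u|$, so that $|u|\le CS(u)$. We have
$$\psi_u=t_u-b_u(g-\ell_*)+O\big((|b_u|+|q_u|)h\big),\qquad|\psi_{uw}|\le CS(u)(|b_w|+|q_w|)h .$$
Let $P(w)=\|w\|_\theta+\sqrt n(|t_w|+|b_w|)+J|q_w|$. By lemma C.2(i), $|b_w|\,\|T(g-\ell_*)\|_F\le CP(w)$. Lemma C.2(ii) then gives $\|T(|\psi_w|)\|_F\le CP(w)$. Moreover $|\psi_u|\le CS(u)$ on $\{g\le C_*L\}$. Treating the complementary set by lemma C.2(iii), we obtain
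$$\|A_u\|\le CS(u),\qquad\|A_{uw}\|_F\le CS(u)P(w)\le C\Lambda S(u)N_\theta(w). \tag{A.6}$$

**(a)** Since $J\ge\sqrt m$, we have $S(u)\le C(J^{-1}+Ln^{-1/2})N(u)$. So (H2) and (H3) hold with
$$\eta=C\big(J^{-1}+Ln^{-1/2}+L^2\sqrt m/n\big)\to0 .$$
Also $|u|\le C\eta N(u)$, and lemma C.5 applies.

**(b)** By lemma C.2(i), changing $\alpha$ into $\alpha'$ moves the covariance matrix by at most $CJ|\alpha-\alpha'|$ in the distance $D$. Let $\theta_\alpha=(a_0,\nu_0,\alpha)$. If $J$ is bounded, (C.5) shows that the Hellinger affinity between $\theta_0$ and $\theta_\alpha$ stays bounded below. This excludes a consistent estimator of $\alpha$.

Now let $d\le3$, and let $u,u'$ denote vectors with zero $\alpha$-coordinate. For these, $S(u)\le Ln^{-1/2}N(u)$, and $\Lambda$ is bounded. So lemma C.5 applies to the submodel $\alpha=\alpha_0$. Let $v=\bar I_n^{1/2}(u_a,u_\nu)^t$, and let $G_n$ be as in that lemma.

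If $\theta_\alpha+u\in\mathcal B_x$, then $\theta_0+u\in\mathcal B_{x+C}$, so $|v|\le C(1+x)$ for large $n$. By step 4 of section A.3, (C.2) holds for the full model, with the supremum taken over $\alpha$ too.

Fix $M$, and let $|v|,|v'|\le M$. All the matrices $R_{\theta_\alpha+u}$ are comparable to $R_{\theta_0}$. We apply (A.6) to the directions $u-u'$ and $w=(0,0,\alpha-\alpha_0)$, for which $N_\theta(w)\le C$. This gives
$$\big\|R_{\theta_0}^{-1/2}\big(R_{\theta_\alpha+u}-R_{\theta_\alpha+u'}-R_{\theta_0+u}+R_{\theta_0+u'}\big)R_{\theta_0}^{-1/2}\big\|_F\le o(1)\,|v-v'| .$$
Together with (C.6), it has two consequences. First, $R_{\theta_\alpha+u}$ is $D$-Lipschitz in $(v,\alpha)$, uniformly in $n$. Second, up to $o(1)$ in Frobenius norm,
$$R_{\theta_0}^{-1/2}R_{\theta_\alpha+u}R_{\theta_0}^{-1/2}=\mathrm{Id}+F+A,\qquad F=T(f_{\theta_\alpha}/f_{\theta_0}-1),\quad A=A_u(\theta_0).$$

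The symbol of $F$ is $O(h)$ and has constant sign. By lemma C.2(i) and (2.1), the singular values of $F$ satisfy $\varsigma_j(F)\le Cj^{-2/d}$, which is square summable. Since $\|A\|\to0$ and $\|A\|_F\le C$, it follows that $\sum_j\varsigma_j(F)\varsigma_j(A)\to0$.

For $\sigma,\tau\in[0,1]$, let $B=\mathrm{Id}+\sigma F+\tau A\ge c\,\mathrm{Id}$. With $z=R_{\theta_0}^{-1/2}y$,
$$\partial_\sigma\partial_\tau\log Z(R_{\theta_0}^{1/2}BR_{\theta_0}^{1/2})=\tfrac12\mathrm{Tr}(B^{-1}FB^{-1}A)-z^tB^{-1}FB^{-1}AB^{-1}z .$$
Its $L^1$ norm is at most $C$ times the trace norm of $FB^{-1}A$, hence at most $C\sum_j\varsigma_j(F)\varsigma_j(A)\to0$. Integrating in $\sigma,\tau$ and using (C.1), we obtain
$$Z(\theta_\alpha+u)=Z(\theta_\alpha)\exp(v^tG_n-|v|^2/2)+o_p(1). \tag{A.7}$$
By (C.1), the Lipschitz property and Kolmogorov's criterion, this is uniform in $\alpha$ and $|v|\le M$. Since $Z(\hat\theta)\ge1$, the variable $Z(\theta_{\hat\alpha})$ is bounded away from zero in probability. So (A.7) forces $\hat v-G_n\to_p0$. ∎

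### A.5. Proof of proposition 3.5

We start from the grid $\{1,\dots,k\}^d$ or the grid $k^{-1}\{1,\dots,k\}^d$, with $n=k^d$. The first satisfies condition 2.2, by appendix B with $\epsilon=0$. The second is covered by proposition 3.4. In both cases, the likelihood ratio of the grid satisfies (C.2), and (C.3) or (A.7).

Let $\sigma_n^2$ be the $(\nu,\nu)$ entry of $I_n^{-1}$, or of $\bar I_n^{-1}$ in the case of (A.7). By (H1), $\sigma_n\le Cn^{-1/2}$. Conversely, $\sigma_n^{-2}\le u^tI_nu$ for $u=(\ell_n,1,0)$, whose symbol is $\ell_n-g+O(1)$. Lemmas C.1(i) and C.2(ii) bound this by $C(n+\Gamma(\ell_n)^2)$. On both grids $\ell_n-\ell_j\le\frac2d\log(n/j)+C$, so $\Gamma(\ell_n)^2\le Cn$. Hence $\sigma_n\asymp n^{-1/2}$.

We add a point at distance $\delta=e^{-\kappa'/\sigma_n}$ from a grid point, inside the convex hull of the grid. For $\kappa'>0$ small, $\log(1/\delta)\le\kappa\sqrt n$. Adding a point preserves condition 2.2.

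Let $U$ be the increment of $Y$ between the two close points. The following estimates are uniform in $\theta$. By scaling in the spectral integral,
$$\mathrm{var}_\theta U=\delta^{2\nu}\{e^a\varphi(\nu)+o(1)\},$$
with $\varphi$ continuous and positive. The covariance of $U$ with each grid value is at most $\int\min(2,\delta|\omega|)f_\theta\le C\delta^{\nu+\varepsilon}$, for a fixed $\varepsilon>0$. By lemma C.1(iii), $\|R_\theta^{-1}\|\le Cn^C$ on the grid. Therefore, given the grid values, $U$ has a variance $w_\theta$ and a mean $\bar U_\theta$ such that
$$w_\theta=\delta^{2\nu}\{e^a\varphi(\nu)+o(1)\},\qquad\sup_\theta\bar U_\theta^2/w_\theta\to_p0 .$$

Write $U=\bar U_{\theta_0}+w_{\theta_0}^{1/2}\zeta$, where $\zeta$ is standard normal and independent of the grid values. The new point adds to the log-likelihood ratio the term
$$\tfrac12\log(w_{\theta_0}/w_\theta)-(U-\bar U_\theta)^2/(2w_\theta)+\zeta^2/2 .$$
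Since $(U-\bar U_\theta)^2\ge U^2/2-\bar U_\theta^2$, its supremum over $\Theta$ is $O_p(1)$. By (C.2), $\hat v$ remains tight.

Put $x=(\nu-\nu_0)/\sigma_n=e_n^tv$, where $e_n$ is a unit vector. Uniformly on $|v|\le M$, the additional term equals
$$\kappa'x-\tfrac12\zeta^2(e^{2\kappa'x}-1)+o_p(1).$$
Its sum with $v^tG_n-|v|^2/2$ is, up to $o_p(1)$, strongly concave in $v$. The first-order condition then shows that $(\hat\nu-\nu_0)/\sigma_n$ converges in distribution to the solution $X$ of
$$X+\kappa'\zeta^2e^{2\kappa'X}=G,$$
where $G\sim\mathcal N(\kappa',1)$ is independent of $\zeta$. As $x\to\infty$,
$$\mathbb P(X<-x)=\mathbb P\big(G<-x+\kappa'\zeta^2e^{-2\kappa'x}\big)\sim\mathbb P(G<-x).$$
The only Gaussian law with this left tail is that of $G$. But $X<G$ almost surely, so $X$ is not Gaussian. ∎

## Appendix B. Proofs for section 4

**Spacing.** In both samplings, a given point has a neighbour at distance less than $r\le1$ with probability at most $Cr^d$. The distance from $x_j$ to its predecessors is at least the distance to its nearest neighbour. Hence
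$$\log(1/\delta_n)=O_p(\log n),\qquad\mathbb E\sum_j(\ell_j-M)_+^2\le Cne^{-cM}. \tag{B.1}$$

**Identifiability.** The functions $(K_\theta-K_{\theta_0})/|\theta-\theta_0|$ and $w\cdot\nabla K_{\theta_0}$, $|w|=1$, form a compact set of continuous functions for the uniform norm. None of them vanishes identically on $\mathcal T$. So there are finitely many $t_i\in\mathcal T$, and $\varepsilon>0$, such that each of these functions exceeds $\varepsilon$ in modulus on one of the balls $B(t_i,\varepsilon)$. We may assume $\varepsilon<|t_i|/2$ whenever $t_i\ne0$.

Take large cubes of fixed size at mutual distance at least $1$, and label them periodically by $i$. In a cube with label $i$, keep one pair of points with difference in $B(t_i,\varepsilon)$, if there is one. If $t_i=0$, keep a single point instead. By the law of large numbers, the resulting set satisfies (2.2) with probability tending to one.

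Proposition 3.2 then applies conditionally on the sampling, along almost surely convergent subsequences. It also follows that $I_n\ge cn\,\mathrm{Id}$ with probability tending to one.

**Convergence of $I_n/n$.** By polarization, it suffices to treat $\|T(\psi)\|_F/\sqrt n$ for $\psi=\psi_w$ and the weight $f=f_{\theta_0}$. We make three approximations. The last is the block argument of [2].

First, truncate $\psi$ at the levels $\pm C(1+2M)$. The error is at most $C(g-2M)_+$. By lemma C.1(i), the $j$-th smallest eigenvalue of $T((g-2M)_+)$ is at most $(\ell_j-M)_++Ce^{-\gamma M}$. By (B.1), we may thus assume that $\psi$ is bounded and uniformly continuous.

Second, let $\varphi$ be an even Schwartz probability density whose Fourier transform is supported in the unit ball, and let $\varphi_\varrho=\varrho^d\varphi(\varrho\,\cdot)$. The function $\log f$ is uniformly continuous, and $f(\omega+\omega')\le Cf(\omega)(1+|\omega'|^2)^{s_+}$. So, uniformly in $\omega$ as $\varrho\to\infty$,
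$$\tilde f:=f*\varphi_\varrho=f\,(1+o(1)),\qquad\tilde\psi:=\{(f\psi)*\varphi_\varrho\}/\tilde f=\psi+o(1).$$
We may therefore replace $(f,\psi)$ by $(\tilde f,\tilde\psi)$, with an error that is small uniformly in the sampling.

Third, let $\mathcal I$ be the resulting squared Frobenius norm, as a function of the sampling. It is translation invariant, and additive over subsets at distance more than $\varrho$. It is also the squared Hilbert–Schmidt norm of multiplication by $\tilde\psi$, compressed to the span of the $e^{\mathrm i\omega\cdot x_j}$ in $L^2(\tilde f)$. Hence adding a point changes it by at most $2\sup\tilde\psi^2$.

For (G), split the indices $v_i$ into large equal cubes separated by corridors wider than $\varrho+2\epsilon$. Discard the corridors and the incomplete cubes, which form an arbitrarily small proportion of the points. What remains is a sum of iid bounded terms. For (U), first add or remove $O_p(\sqrt n)$ points to obtain a Poisson process, and proceed likewise with iid integrable terms.

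Thus, for each $\varepsilon>0$ and $n$ large, $\|T(\psi)\|_F/\sqrt n$ is within $\varepsilon$ of a constant $c_\varepsilon$ with probability at least $1-\varepsilon$. It therefore converges in probability to a constant.

**The Matérn model.** Uniform continuity is clear. We have
$$K_\theta(t)=\frac{\pi^{d/2}e^a}{\Gamma(\nu+d/2)}\int_0^\infty e^{-|t|^2/(4x)}x^{\nu-1}e^{-\alpha x}\,dx ,$$
where $\Gamma$ is here Euler's function. For $K_\theta-K_{\theta_0}$ and for $w\cdot\nabla K_{\theta_0}$, the mixing function has the sign of a nonzero combination of $1$, $\log x$ and $x$. So it changes sign at most twice.

For three distinct values of $|t|$, the functions $e^{-|t|^2/(4x)}$ form a Chebyshev system. One of their nonzero combinations therefore has the same sign as the mixing function, and the integral cannot vanish at all three values. Since $\mathcal T\supset\mathbb Z^d$, the assumption of proposition 4.1 holds. ∎

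## Appendix C. Technical results

### C.1. Statement of the technical results

Let
$$g=\log(1+|\omega|^2),\qquad h=e^{-g},\qquad\ell_j=\log r_j^{-2},\qquad L=\ell_n+\log n .$$
A *weight* is an even function $\varpi=\beta e^{-\Phi(g)}$, where $|\log\beta|\le C$ and $\Phi$ is Lipschitz with $s_-\le\Phi'\le s_+$. Each $f_\theta$ is a weight. Let $R[\varpi]$ be its covariance matrix. For a real even function $\phi$, called a symbol, let
$$T(\phi)=R[\varpi]^{-1/2}R[\varpi\phi]R[\varpi]^{-1/2}.$$

For $\lambda\in\mathbb R^n\setminus\{0\}$, let $\langle\phi\rangle$ be the mean of $\phi$ under the probability density proportional to $|\sum_j\lambda_je^{\mathrm i\omega\cdot x_j}|^2\varpi(\omega)$. The eigenvalues of $T(\phi)$ are the min-max values of $\lambda\mapsto\langle\phi\rangle$.

If $|\phi|\le\phi'$, then $T(\phi)$ is no larger than $T(\phi')$ in operator norm and in Frobenius norm. The latter follows from $\mathrm{Tr}\{T(\phi'-\phi)T(\phi'+\phi)\}\ge0$.

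**Lemma C.1.** There are $\gamma\in(0,1]$ and an integer $k_0$ such that the following hold for all weights and all samplings.

(i) On $V_j=\{\lambda:\lambda_i=0\text{ for }i>j\}$, we have $\langle e^{\gamma(g-\ell_j)}\rangle\le C$. Hence $\langle(g-\ell_j)_+\rangle\le C$ and $\langle h\rangle\ge cr_j^2$.

(ii) On a subspace $W_j$ of codimension at most $k_0j$, independent of the weight, we have $\langle h\rangle\le Cr_j^2$. Hence $\langle(\ell_j-g)_+\rangle\le C$.

(iii) The eigenvalues of $R_\theta$ lie in $[c\,\delta_n^{2s_+},C\delta_n^{-d}]$.

**Lemma C.2.** For $\ell\ge0$, let $\Gamma(\ell)^2=\sum_j(\ell-\ell_j)_+^2$.

(i) The $j$-th largest eigenvalue of $T(h)$ is at most $Cr_{i(j)}^2$, where $i(j)=\max(1,\lfloor(j-1)/k_0\rfloor)$. In particular $\|T(h)\|_F\le CJ_n$.

(ii) We have
$$\|T((\ell-g)_+)\|_F\le C(\Gamma(\ell)+\sqrt n),\qquad\|T(|g-\ell|)\|_F\le C(\|T(g-\ell)\|_F+\sqrt n).$$

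(iii) For a constant $C_*$, $\|T((1+g)^2\mathbf 1_{g>C_*L})\|_F\le C/n$. In particular $\|T(g)\|\le CL$.

We use the following facts from [5, Theorems 6.1.4 and 6.1.6]. The function $D$ is a distance, invariant under congruence. It is the minimal length $\int\|R_\tau^{-1/2}\dot R_\tau R_\tau^{-1/2}\|_F\,d\tau$ of a path between its arguments. Finally, $D(R,R')\ge\|\log R-\log R'\|_F$.

Let $Z(R)$ be the likelihood ratio of $\mathcal N(0,R)$ to $\mathcal N(0,R_{\theta_0})$ at $y$. Let $Z(\theta)=Z(R_\theta)$ and $\mathcal B_x=\{\theta:D(\theta_0,\theta)\le x\}$.

**Lemma C.3.** For $k\ge1$,
$$\|Z(R)^{1/2k}-Z(R')^{1/2k}\|_{L^{2k}}\le C_kD(R,R'). \tag{C.1}$$
Let $H\ge1$. Suppose that, for all $x\ge0$ and $\varepsilon\in(0,1]$, the set $\mathcal B_x$ is covered by at most $H\{(1+x)/\varepsilon\}^k$ sets of $D$-diameter at most $\varepsilon$. Then, for $\rho\in(0,1]$,
$$\mathbb P\Big(\sup_{D(\theta_0,\theta)\ge x}Z(\theta)\ge\rho\Big)\le C_kH\rho^{-1}e^{-cx}.$$

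**Lemma C.4.** Let $R(\xi,s')$, for $\xi$ in a subset of $\mathbb R^p$ and $s'$ in an interval, be positive definite matrices that are nonincreasing in $s'$. Assume $D(R(\xi,s'),R(\xi',s'))\le C|\xi-\xi'|$. Then any set of these matrices with $D$-diameter at most $x$, and on which $|\xi|\le x$, is covered by $C\{(1+x)/\varepsilon\}^{p+2}$ sets of $D$-diameter at most $\varepsilon\le1$.

For $u,w\in\mathbb R^p$, let $\psi_u=\partial_u\log f_\theta$ and $\psi_{uw}=\partial_u\partial_w\log f_\theta$. With the weight $f_\theta$,
$$\begin{aligned}A_u(\theta)&:=R_\theta^{-1/2}(\partial_uR_\theta)R_\theta^{-1/2}=T(\psi_u),\\A_{uw}(\theta)&:=R_\theta^{-1/2}(\partial_u\partial_wR_\theta)R_\theta^{-1/2}=T(\psi_u\psi_w+\psi_{uw}).\end{aligned}$$
Let $\|w\|_\theta=\|A_w(\theta)\|_F$. Given a norm $N$, let $N_\theta(w)=\|w\|_\theta+N(w)$.

**Lemma C.5.** Let $N$ be a norm depending on $n$, with $\inf_{|u|=1}N(u)\to\infty$. Let $\eta=\eta_n\to0$. Assume that, for all $\theta,u,w$:

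- (H1) $N(\theta-\theta_0)\le CD(\theta_0,\theta)$;
- (H2) $\|A_u(\theta)\|\le\eta N(u)$;
- (H3) $\|A_{uw}(\theta)\|_F\le\eta N(u)N_\theta(w)$.

Put $v=I_n^{1/2}(\theta-\theta_0)$. For each $x$, we have $|v|\le Cx$ on $\mathcal B_x$ when $n$ is large. There are random vectors $G_n\to_{\mathcal L}\mathcal N(0,\mathrm{Id}_p)$ such that
$$\lim_{M\to\infty}\limsup_{n}\mathbb P\Big(\sup_{|v|\ge M}Z\ge\rho\Big)=0\quad\text{for all }\rho>0, \tag{C.2}$$
$$\sup_{|v|\le M}\big|Z-\exp(v^tG_n-|v|^2/2)\big|\to_p0\quad\text{for all }M. \tag{C.3}$$
Consequently, $\hat\theta$ is consistent and $I_n^{1/2}(\hat\theta-\theta_0)-G_n\to_p0$.

### C.2. Proof of the technical results

**Proof of lemma C.1.** Let $r=r_j$, $\xi=r\omega$ and $P(\xi)=\sum_i\lambda_ie^{\mathrm i\xi\cdot x_i/r}$. Multiplying $\varpi$ by a constant, we may assume $\Phi(\ell_j)=0$. Since $|\xi|^2\le e^{g-\ell_j}\le1+|\xi|^2$, we have
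$$\begin{aligned}\varpi&\ge c(1+|\xi|^2)^{-s_+}&&\text{everywhere},\\ \varpi&\le C|\xi|^{-2s_-}&&\text{if }|\xi|\ge1,\\ \varpi&\le C|\xi|^{-2s_+}&&\text{on }\mathcal Q=[-\pi,\pi]^d .\end{aligned}$$

(i) Let $\phi$ be smooth, even and supported in the open unit ball, with $\hat\phi\ge0$ everywhere and $\hat\phi\ge1$ on $[-1,1]^d$. For $\lambda\in V_j$, the points $x_i/r$ involved are $1$-separated. So $\int|P(\xi)|^2\hat\phi(\xi-\xi_0)\,d\xi$ is a fixed multiple of $|\lambda|^2$, for every $\xi_0$. Since $\hat\phi\le C(1+|\xi|^2)^{-s_+}$, this gives
$$\int_{\xi_0+[-1,1]^d}|P|^2\le C|\lambda|^2,\qquad|\lambda|^2\le C\int|P|^2(1+|\xi|^2)^{-s_+}. \tag{C.4}$$
Choose $\gamma\le1$ with $2(s_--\gamma)>d$. Summing over cubes,
$$\int_{|\xi|\ge1}|P|^2e^{\gamma(g-\ell_j)}\varpi\le C|\lambda|^2\le C\int|P|^2\varpi .$$
For $|\xi|\le1$, we have $e^{\gamma(g-\ell_j)}\le2$. This proves the first bound, and the others follow by Jensen's inequality.

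(iii) Use (C.4) with $j=n$, together with $cr^{2s_+}(1+|\xi|^2)^{-s_+}\le f_\theta\le C(1+|\omega|^2)^{-s_-}$.

(ii) If $r=1$, take $W_j=\mathbb R^n$. Otherwise, all the points lie within $r$ of the first $j$. Fix an integer $M\ge s_++d+1$. Let $B$ be the tensor B-spline with
$$\hat B(\xi)=\prod_i\{\sin(\xi_i/2)/(\xi_i/2)\}^M .$$
Define $W_j$ by the equations $\sum_i\lambda_iB(x_i/r-v)=0$, $v\in\mathbb Z^d$. Since $B$ has compact support, at most $k_0j$ of them are nontrivial.

For $\lambda\in W_j$, Poisson summation gives $\sum_{l\in\mathbb Z^d}\hat B(\xi+2\pi l)P(\xi+2\pi l)=0$. For $\xi\in\mathcal Q$ and $l\ne0$,
$$|\hat B(\xi+2\pi l)/\hat B(\xi)|\le\{|\xi|/(\pi|l|_\infty)\}^M .$$
By the Cauchy–Schwarz inequality, for $\xi\in\mathcal Q$,
$$|P(\xi)|^2\le C|\xi|^{2M}\sum_{l\ne0}|l|^{-2s_+}|P(\xi+2\pi l)|^2 .$$
On $\mathcal Q$ we have $\varpi e^{\ell_j-g}\le C|\xi|^{-2s_+-2}$. Hence
$$\int_{\mathcal Q}|P|^2\varpi e^{\ell_j-g}\le C\int_{\mathcal Q^c}|P|^2|\xi|^{-2s_+}\le C\int|P|^2\varpi .$$
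Outside $\mathcal Q$, $e^{\ell_j-g}\le1$. So $\langle e^{\ell_j-g}\rangle\le C$, which is the claim. ∎

**Proof of lemma C.2.** (i) Apply the Courant–Fischer theorem with $W_{i(j)}$ when $j>k_0$, and use $h\le1=r_1^2$ otherwise. Each value of $i(j)$ occurs at most $2k_0$ times.

(ii) In the same way, the $j$-th largest eigenvalue of $T((\ell-g)_+)$ is at most $(\ell-\ell_{i(j)})_++C$. This gives the first bound. Using $V_j$, the $j$-th largest eigenvalue of $T(\ell-g)$ is at least $\ell-\ell_j-C$. So $\Gamma(\ell)\le\|T(g-\ell)\|_F+C\sqrt n$. The identity $|g-\ell|=(g-\ell)+2(\ell-g)_+$ gives the second bound.

(iii) With $C_*=6/\gamma$, the symbol is at most $Ce^{-3L}e^{\gamma g}$. By lemma C.1(i) with $j=n$, the operator norm is at most $Ce^{-2L}\le Cn^{-2}$. ∎

**Proof of lemma C.3.** Let $R_\tau$ be the shortest path from $R$ to $R'$, at constant speed. The $L^{2k}$ norm of $\partial_\tau Z(R_\tau)^{1/2k}$ is $1/2k$ times the $L^{2k}$ norm of the score under $\mathcal N(0,R_\tau)$. That score has the law of $\frac12\sum\mu_i(z_i^2-1)$, where the $z_i$ are iid standard normal and $\sum\mu_i^2=D(R,R')^2$. This proves (C.1).

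If the $e^{\mu_i}$ are the eigenvalues of $R_{\theta_0}^{-1}R_\theta$, then
$$\mathbb EZ(\theta)^{1/2}=\prod_i\cosh(\mu_i/2)^{-1/2}. \tag{C.5}$$
This is at most $e^{-c_0D(\theta_0,\theta)}$ when $D(\theta_0,\theta)\ge1$, for an absolute constant $c_0>0$.

Consider the shell $x\le D(\theta_0,\theta)<x+1$, with $x\ge1$, and put $H'=H(2+x)^k$. Take nets of the shell with meshes $\varepsilon2^{-i}$, $i\ge0$, and chain along them. By (C.1), the largest deviation of $Z^{1/2k}$ from its value at the associated point of the first net has $L^{2k}$ norm at most
$$C\sum_{i\ge0}\{H'(2^{i}/\varepsilon)^k\}^{1/2k}\,\varepsilon2^{-i}\le C(H'\varepsilon^k)^{1/2k}.$$
We apply Markov's inequality to this deviation, and to $Z^{1/2}$ on the first net. The probability that $Z$ reaches $\rho$ on the shell is then at most
$$CH'\rho^{-1}\big(\varepsilon^k+\varepsilon^{-k}e^{-c_0x}\big).$$
Take $\varepsilon^k=e^{-c_0x/2}$ and sum over the shells. ∎

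**Proof of lemma C.4.** If $R\le R'\le R''$, then
$$D(R,R'')^2\ge D(R,R')^2+D(R',R'')^2 .$$
To see this, assume $R'=\mathrm{Id}$ by congruence. Then $\log R\le0\le\log R''$, so $\mathrm{Tr}(\log R\,\log R'')\le0$. Therefore
$$D(R,R'')^2\ge\|\log R''-\log R\|_F^2\ge\|\log R\|_F^2+\|\log R''\|_F^2 .$$
It follows that a totally ordered set of diameter $x$ has at most $1+(x/\varepsilon)^2$ points that are $\varepsilon$-separated.

Now split the values of $\xi$ into $C\{(1+x)/\varepsilon\}^p$ small cells, and pick $\xi_0$ in each. The cells can be chosen so that replacing $\xi$ by $\xi_0$ moves each matrix by at most $\varepsilon/4$. The moved matrices of one cell form a totally ordered set of diameter at most $x+1$. It is covered by $C\{(1+x)/\varepsilon\}^2$ balls of radius $\varepsilon/4$. ∎

**Proof of lemma C.5.** Let $Q\subset\Theta$ be convex, with $\eta\,\mathrm{diam}_N(Q)\le\varepsilon\le1$, and fix $\theta\in Q$. By (H2), $e^{-\varepsilon}R_\theta\le R_{\theta'}\le e^\varepsilon R_\theta$ for $\theta'\in Q$. For $\theta+u\in Q$, let
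$$\tilde A(\tau)=R_\theta^{-1/2}(\partial_wR_{\theta+\tau u})R_\theta^{-1/2}.$$
By (H3), $\|\tilde A'(\tau)\|_F\le C\varepsilon(\|\tilde A(\tau)\|_F+N(w))$. Gronwall's lemma gives $\|\tilde A(1)-A_w(\theta)\|_F\le C\varepsilon N_\theta(w)$. Integrating along a segment, we obtain, for $\theta',\theta''\in Q$ and $w=\theta''-\theta'$,
$$\big\|R_\theta^{-1/2}(R_{\theta''}-R_{\theta'})R_\theta^{-1/2}-A_w(\theta)\big\|_F\le C\varepsilon N_\theta(w). \tag{C.6}$$
When $\varepsilon$ is below a small absolute constant, it follows that
$$D(\theta',\theta'')+N(w)\asymp N_\theta(w). \tag{C.7}$$

By (H1), $\mathcal B_x$ is covered by $C(1+x)^p$ such sets $Q$. By (C.7) and (H1), each $Q\cap\mathcal B_x$ has diameter at most $Cx$ for the norm $N_\theta$, which dominates $D$ on $Q$. So lemma C.3 applies with $k=2p$ and $H=C$.

For fixed $x$ and large $n$, $\mathcal B_x$ lies in a single set $Q$ containing $\theta_0$. Since $\|\theta-\theta_0\|_{\theta_0}^2=2|v|^2$, (C.7) gives $|v|\le Cx$ on $\mathcal B_x$. This proves (C.2).

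Differentiating (H1) at $\theta_0$ gives $N(u)\le C\|u\|_{\theta_0}$. So, for large $n$, the ball $|v|\le M$ lies in $\Theta$ and is a set $Q$ with $\varepsilon\to0$. Let $A=A_{\theta-\theta_0}(\theta_0)$, so that $\|A\|\to0$ and $\|A\|_F^2=2|v|^2$. By (C.6) and (C.1), we may replace $R_\theta$ by $R_{\theta_0}^{1/2}(\mathrm{Id}+A)R_{\theta_0}^{1/2}$ in $Z$. With $z=R_{\theta_0}^{-1/2}y$, a second-order expansion in the eigenvalues of $A$ gives
$$\log Z=\tfrac12(z^tAz-\mathrm{Tr}A)-\tfrac14\|A\|_F^2+o_p(1).$$
The first term is linear in $v$, and we denote it by $v^tG_n$. It has variance $|v|^2$, and it is asymptotically normal by Lindeberg's theorem.

By (C.7), $R_\theta$ is $D$-Lipschitz in $v$ on the ball. So (C.1) and Kolmogorov's criterion make the expansion uniform, which is (C.3). Since $Z(\hat\theta)\ge1$, (C.2) shows that $\hat v$ is tight, and (C.3) then gives $\hat v-G_n\to_p0$. ∎
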